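\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rind}{Rind}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the global dimension of Borel-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

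\begin{document}
\maketitle

\begin{abstract}
We determine the global dimension of the Borel-Schur algebra $S(B^+,n,r)$ in every characteristic if $r<n$ or $r\le 3n^2/16$, and for every $r$ if the characteristic $p$ is larger than $n$ or $n$ is a power of $p$. In the remaining cases we find it up to an error independent of $r$, in terms of Schur algebras. We also prove a vanishing theorem for the cohomology of line bundles on flag varieties which depends neither on the rank nor on the characteristic.
\end{abstract}

\section{Introduction}

Let $\K$ be an infinite field of characteristic $p\ge0$, and let $B^+$ be the group of upper triangular matrices in $G=GL_n(\K)$. The polynomial representations of degree $r$ of $G$ and of $B^+$ are the modules for the Schur algebra $S(n,r)$ and for the Borel-Schur algebra $S(B^+,n,r)$. The simple modules $\K_\lambda$ of the latter are one-dimensional, and their projective resolutions induce to resolutions of Weyl modules~\cite{SY}. Erdmann, Santana and Yudin~\cite{ESY} used the first two terms of these resolutions to construct Auslander-Reiten sequences, and they classified the Borel-Schur algebras of finite type. The later terms are much harder to describe. They are governed by the cohomology of the characters of $B^+$, which is unknown in general when $p>0$ (see~\cite{AR}).

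In this paper we ask where the resolutions end, that is, we study the global dimension. For $S(n,r)$ it was found by Totaro~\cite{totaro} when $n\ge r$, and by Parker~\cite{parker} when $p>n$, and when $p=n$ divides $r$. For $S(B^+,n,r)$ the usual estimate by the height of a weight gives the upper bound $(n-1)r$. We know of no earlier formula for $p>0$ and $n\geq3$.

We prove that, in every characteristic,
\begin{equation}\label{intro1}
\gldim S(B^+,n,r)\le 2r-\min\{\,t+2u \mid t(n-t)+nu\ge r\,\},
\end{equation}
where $t$ and $u$ are non-negative integers. Equality holds for all $r$ when $n$ is a power of $p$. It also holds for all $p$ when $r<n$ or $r\le 3n^2/16$. In particular, the global dimension is $2r-1$ whenever $n>r$. Unlike Totaro's value for $S(n,r)$, this does not depend on $p$. For $p>n$ we obtain a different formula, valid for all $r$. These results form Theorem~\ref{main}.

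We do not obtain an exact value when $0<p<n$, $n$ is not a power of $p$, and $r$ is outside the above range. There we show that the global dimension exceeds $\max_{z\le r}\gldim S(n,z)$ by a number between $0$ and $n(n-1)$.

The method also applies to a single weight $\nu\in\Z^n$. Let $t$ be the number of positive entries of $\nu$, or the number of negative entries, whichever is larger. We show that over every field
\begin{equation}\label{intro2}
H^i(G/B^+,\cL(\nu))=0=H^i(B^+,\K_\nu)\qquad\mbox{for } i>|\nu_1|+\dots+|\nu_n|-t .
\end{equation}
This is Corollary~\ref{linebundles}. In characteristic zero, the statement about $B^+$-cohomology is, by Bott's theorem, a form of an inequality of Diaconis and Graham~\cite{DG} for permutations. In characteristic $p$ the closest result known to us is due to Donkin, Santana and Yudin~\cite[Lemma~6.2]{DSY}: if all $\nu_j\ge0$, then $H^i(G/B^+,\cL(\nu))=0$ for $i>\sum_j\nu_j$. Since the bound in~\eqref{intro2} does not involve $n$, it applies as well to the stable cohomology of Raicu and VandeBogert~\cite{RV}.

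Our main tool is the theory of excellent and relative Schubert filtrations of Polo, Mathieu and van der Kallen. Woodcock~\cite{woodcock} had already applied van der Kallen's work to Borel-Schur algebras. Koszul complexes are used for related purposes in~\cite{DSY}, and the bar construction of the exterior algebra is used in~\cite{totaro}. There are two new steps. The first is that one tensor factor can be removed from each non-zero entry of $\lambda$ at no homological cost. The second is a count of weights, which produces the term $t(n-t)$.

Section~\ref{notation} fixes notation. In Section~\ref{families} we describe two families of modules with no higher extensions from one to the other, and in Section~\ref{vanishing} we use them to prove~\eqref{intro2}. Sections~\ref{upper} and~\ref{lower} give upper and lower bounds for the global dimension. The case $p>n$ is treated in Section~\ref{largep}, and Section~\ref{final} puts the results together.

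\section{Notation and basic results}\label{notation}

Our general reference is~\cite{jantzen}. We fix $n\ge2$ and $r\ge1$ and write $B=B^+$. Since $\Ext$ groups commute with field extensions, we may assume that $\K$ is algebraically closed. Modules are rational and, apart from $\K[G]$, finite dimensional.

Let $V$ be the natural $G$-module and $0=V_0\subset V_1\subset\dots\subset V_n=V$ the flag fixed by~$B$. Divided, symmetric and exterior powers are denoted by $\Gamma^x$, $S^x$ and $\ext^x$. For $\nu\in\Z^n$, let $\K_\nu$ be the one-dimensional $B$-module of weight $\nu$, and $\cL(\nu)$ the associated line bundle on $G/B$. Thus $V_j/V_{j-1}=\K_{\varepsilon_j}$, where $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\Z^n$. We put
\[
|\nu|=\sum_j\nu_j,\qquad \supp\nu=\{j\mid \nu_j\ne0\},\qquad \nu^+_j=\max(\nu_j,0),\qquad \nu^-=\nu^+-\nu .
\]
We write $\Lambda(n)=\Z_{\ge0}^n$ and $\Lambda(n,r)=\{\lambda\in\Lambda(n)\mid|\lambda|=r\}$.

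Extension groups between modules for $S(B^+,n,r)$ can be computed over $B$ (\cite{woodcock}, \cite[Theorem~5.2]{DSY}). The same is true for $S(n,r)$ and $G$~\cite{donkin}. The quiver of $S(B^+,n,r)$ has no oriented cycles, so
\[
g(n,r):=\gldim S(B^+,n,r)
\]
is finite. It is the largest $i$ such that $\Ext^i_B(\K_\lambda,\K_\mu)=H^i(B,\K_{\mu-\lambda})$ is non-zero for some $\lambda,\mu\in\Lambda(n,r)$.

Let $J$ be the antidiagonal permutation matrix. The automorphism $\sigma\colon x\mapsto J(x^{T})^{-1}J$ of $G$ preserves $B$, and it preserves the class of $G$-modules with a good filtration. Writing $\bar\nu=(\nu_n,\dots,\nu_1)$, we have $\K_\nu^\sigma=\K_{-\bar\nu}$. Hence, for every $G$-module $Y$,
\begin{equation}\label{symmetry}
\Ext^i_B(\K_\lambda,\K_\mu\otimes Y)\cong\Ext^i_B(\K_{\bar\mu},\K_{\bar\lambda}\otimes Y^\sigma).
\end{equation}

Two numerical functions will appear in the formulas. For $0\le s\le\lfloor n^2/4\rfloor$, let $\tau(s)$ be the least $t\ge0$ with $t(n-t)\ge s$. Define
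\begin{equation}\label{phi}
\varphi(s)=\begin{cases}2s-\tau(s),&\mbox{if } 0\le s\le\lfloor n^2/4\rfloor,\\[.5ex] \binom n2,&\mbox{if } s\ge\lfloor n^2/4\rfloor.\end{cases}
\end{equation}
The two expressions agree at $s=\lfloor n^2/4\rfloor$, and it is immediate that
\begin{equation}\label{phiprop}
\varphi(s)\le\varphi(s+1)\le\varphi(s)+2,\qquad \min(2s-1,2n-3)\le\varphi(s)\le2s.
\end{equation}
For a positive integer $m$, define
\begin{equation}\label{cm}
c_m(r)=\min\{\,t+2u\mid t,u\in\Z_{\ge0},\ t(n-t)+mu\ge r\,\}.
\end{equation}
The minimum is attained only for $t\le n/2$.

Given a permutation $w\in\Sigma_n$, let $\ell(w)$ be its length and put $\nu_w=(w(1)-1,\dots,w(n)-n)$.

\begin{lemma}\label{perm}
For every $w\in\Sigma_n$ we have $\ell(w)\le\varphi(|\nu_w^+|)$.
\end{lemma}
\begin{proof}
Put $s=|\nu_w^+|$, and let $t$ be the number of $i$ with $w(i)>i$. The Diaconis-Graham inequality~\cite{DG} says that $\ell(w)+n-c\le2s$, where $c$ is the number of cycles of $w$. As $n-c\ge t$, we get $\ell(w)\le2s-t$. Also, with $t'=\min(t,\lfloor n/2\rfloor)$,
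\[
s=\sum_{k=1}^{n-1}\#\{i\mid i\le k<w(i)\}\le\sum_{k=1}^{n-1}\min(k,n-k,t)=t'(n-t').
\]
Therefore $\tau(s)\le t$.
\end{proof}

We write $\Rind$ for derived induction.

\begin{lemma}\label{transp}
Let $w$ be a product of $t$ disjoint transpositions $(a_j,b_j)$, $a_j<b_j$, such that any two of the intervals $[a_j,b_j]$ are nested or disjoint. Put $s=\sum_j(b_j-a_j)$. Then $|\nu_w^+|=s$ and $\Rind_B^G\K_{\nu_w}\cong\K[-(2s-t)]$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second we use induction on $t$, the case $t=0$ being Kempf's theorem. Choose a minimal interval $[a,b]$, put $x=b-a$, and let $w'$ be the product of the other transpositions. Let $P\supset B$ be the parabolic subgroup whose Levi factor has a single non-trivial block, on $[a,b]$. Then $\nu_w=x(\varepsilon_a-\varepsilon_b)+\nu_{w'}$, and $\K_{\nu_{w'}}$ extends to $P$.

The line bundle on $P/B$ given by $x(\varepsilon_a-\varepsilon_b)$ is the pullback of the canonical bundle of the variety of incident pairs (line, hyperplane) in $\K^{x+1}$. This variety has dimension $2x-1$. By Kempf's theorem and Serre duality, $\Rind_B^P\K_{x(\varepsilon_a-\varepsilon_b)}\cong\K[-(2x-1)]$. The tensor identity and transitivity of induction now give
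\[
\Rind_B^G\K_{\nu_w}\cong\Rind_B^G\K_{\nu_{w'}}[-(2x-1)].\qedhere
\]
\end{proof}

\section{Two families of $B$-modules}\label{families}

In this section we argue by induction on the rank, so we write $B_n$ for $B$ and allow $n=1$. Weights are compared by their length $\bigl(\sum_j\kappa_j^2\bigr)^{1/2}$.

For $\kappa\in\Z^n$, let $P_n(\kappa)$ be the dual Demazure module with socle $\K_\kappa$. Let $N_n(\kappa)$ be the dual of van der Kallen's minimal relative Schubert module $Q(-\kappa)$. We need only the following facts about them.

\begin{theorem}[Polo, van der Kallen, Mathieu]\label{PQ}\leavevmode
\begin{enumerate}[(i)]
\item $P_n(\kappa)$ has socle $\K_\kappa$ and has no weight longer than $\kappa$. Every $B_n$-module with these two properties embeds in $P_n(\kappa)$.
\item $N_n(\kappa)$ is generated by a vector of weight $\kappa$, and its other weights are shorter than~$\kappa$. Every $B_n$-module with these two properties is a quotient of $N_n(\kappa)$.
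\item $\Ext^i_{B_n}(N_n(\kappa),P_n(\eta))=0$ for all $i>0$ and all $\kappa,\eta$. Conversely, if $\Ext^1_{B_n}(M,P_n(\eta))=0$ for all $\eta$, then $M$ has a filtration by modules $N_n(\kappa)$.
\item If $Y$ is a $G$-module with a good filtration, then $P_n(\kappa)\otimes Y$ has a filtration by modules $P_n(\eta)$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) come from the highest weight structure on $B$-modules~\cite{polo,vdK}, and (iv) comes from Mathieu's theorem~\cite{mathieu}. See \cite[Chapters 2, 3 and 6]{tata}, and~\cite{SvdK} for a recent account. The results are usually stated for $SL_n$. They carry over to $GL_n$ by decomposing modules under the scalar matrices. We will speak of $P$-filtrations and $N$-filtrations. By (iii) and (iv), both are preserved by tensoring with $\ext^cV$, because $\ext^cV$ and its dual have good filtrations.

A $B_{n-1}$-module can be inflated to $B_n$ in two ways: through the action of $B_n$ on $V/V_1$, or through its action on $V_{n-1}$.

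\begin{lemma}\label{inflate}
Let $\kappa\in\Lambda(n-1)$.
\begin{enumerate}[(i)]
\item The inflation of $P_{n-1}(\kappa)$ through $V/V_1$ is $P_n(0,\kappa)$.
\item Let $\delta\in\{0,1\}$. The inflation of $N_{n-1}(\kappa)$ through $V_{n-1}$, tensored with $\K_{\delta\varepsilon_n}$, is $N_n(\kappa,\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $R$ be the normal subgroup of $B_n$ generated by the root subgroups of the roots $\varepsilon_1-\varepsilon_j$. The dual of $P_n(0,\kappa)$ is generated by a vector $v$ of weight $(0,-\kappa)$. A non-trivial monomial in the divided powers of the root vectors of $R$ takes $v$ to a vector of weight $(|\eta|,-\kappa-\eta)$, with $0\ne\eta\in\Lambda(n-1)$. This weight is longer than $(0,\kappa)$, so the vector is zero. Thus $R$ fixes $v$. Being normal, it acts trivially on the whole module. So $P_n(0,\kappa)$ is inflated from $B_{n-1}$, and Theorem~\ref{PQ}(i), applied in ranks $n$ and $n-1$, gives embeddings in both directions.

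(ii) Now let $R$ correspond to the roots $\varepsilon_j-\varepsilon_n$, and let $v$ be a generator of $N_n(\kappa,\delta)$ of weight $(\kappa,\delta)$. The weights to be considered are $(\kappa+\eta,\delta-|\eta|)$, with $0\ne\eta\in\Lambda(n-1)$. Since $\kappa_j\ge0$ for all $j$, we have
\[
\sum_j(\kappa_j+\eta_j)^2\ge\sum_j\kappa_j^2+1\ge\sum_j\kappa_j^2+\delta^2 .
\]
So these weights are different from $(\kappa,\delta)$ and not shorter, and they do not occur in $N_n(\kappa,\delta)$. As before, $R$ acts trivially. Theorem~\ref{PQ}(ii) then gives surjections in both directions.
\end{proof}

The case $\delta=1$ is responsible for the term $-t$ in~\eqref{intro2}.

\begin{proposition}\label{acyclic}
Let $E$ be a tensor product of modules of the form $\ext^c(V/V_j)$, and let $F$ be a tensor product of modules of the form $\ext^cV_k$, where $0\le j,k\le n$. Let $\delta\in\{0,1\}^n$, and let $Y$ be a tensor product of $G$-modules with good filtrations. Then
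\[
\Ext^i_B(\K_\delta\otimes F,\,E\otimes Y)=0\qquad\mbox{for all } i>0.
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{PQ}(iii) and (iv), it suffices to show that $E$ has a $P$-filtration and that $\K_\delta\otimes F$ has an $N$-filtration. This is trivial for $n=1$, so let $n>1$.

Write $E=T\otimes E'$, where $T$ collects the factors with $j=0$. Then $E'$ is inflated through $V/V_1$ from a $B_{n-1}$-module of the same kind. By induction that module has a filtration by modules $P_{n-1}(\kappa)$, and each such $\kappa$ lies in $\Lambda(n-1)$ because it is a weight. Hence $E'$ has a $P$-filtration by Lemma~\ref{inflate}(i). As $T$ is a tensor product of exterior powers of $V$, so does $E$.

Similarly, $\K_\delta\otimes F=T'\otimes\K_{\delta_n\varepsilon_n}\otimes F'$, where $T'$ collects the factors with $k=n$, and $F'$ is inflated through $V_{n-1}$ from a $B_{n-1}$-module of the same kind as $\K_\delta\otimes F$. We conclude in the same way, using Lemma~\ref{inflate}(ii).
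\end{proof}

\section{A vanishing theorem}\label{vanishing}

Let $\cY$ be a set of objects in the bounded derived category of $B$-modules. We say that an object is \emph{built from} $\cY$ if it can be obtained from objects of $\cY$ by finitely many extensions. For example, a bounded complex $C$ is built from the objects $C^a[-a]$. This notion is compatible with tensor products. If $M$ and $M'$ are built from $\cY$ and $\cY'$, and $\Hom(M',M[i])\ne0$, then $\Hom(Z',Z[i])\ne0$ for some $Z\in\cY$ and $Z'\in\cY'$.

For $\lambda,\mu\in\Lambda(n)$ define
\[
\Gamma(\mu)=\bigotimes_{j=1}^n\Gamma^{\mu_j}V_j,\qquad S(\lambda)=\bigotimes_{k=1}^nS^{\lambda_k}(V/V_{k-1}).
\]
Then $\K_\mu$ is a quotient of $\Gamma(\mu)$, and the weights of the kernel lie in $\Lambda(n,|\mu|)$ and strictly dominate $\mu$. Dually, $\K_\lambda$ is a submodule of $S(\lambda)$, and the weights of the quotient lie in $\Lambda(n,|\lambda|)$ and are strictly dominated by $\lambda$.

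For a $B$-submodule $W$ of $V$ we have the exact Koszul complexes
\begin{gather*}
0\to\Gamma^xW\to\Gamma^xV\to\Gamma^{x-1}V\otimes\ext^1(V/W)\to\dots\to\ext^x(V/W)\to0,\\
0\to\ext^xW\to\dots\to S^{x-1}V\otimes\ext^1W\to S^xV\to S^x(V/W)\to0.
\end{gather*}
Consequently, $\Gamma(\mu)$ is built from the objects
\begin{equation}\label{kos1}
(X_e\otimes E_e)[-|e|],\qquad X_e=\bigotimes_j\Gamma^{\mu_j-e_j}V,\quad E_e=\bigotimes_j\ext^{e_j}(V/V_j),
\end{equation}
where $0\le e_j\le\min(\mu_j,n-j)$. Likewise $S(\lambda)$ is built from the objects
\begin{equation}\label{kos2}
(X'_f\otimes F_f)[|f|],\qquad X'_f=\bigotimes_kS^{\lambda_k-f_k}V,\quad F_f=\bigotimes_k\ext^{f_k}V_{k-1},
\end{equation}
where $0\le f_k\le\min(\lambda_k,k-1)$.

Since the exterior algebra is Koszul, its bar construction gives, for $y\ge1$, an exact sequence
\begin{equation}\label{bar}
0\to\Gamma^yV\to C^0\to\dots\to C^{y-1}\to0,\qquad C^{y-d}=\bigoplus\ext^{c_1}V\otimes\dots\otimes\ext^{c_d}V,
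\end{equation}
where the sum is over the compositions $(c_1,\dots,c_d)$ of $y$ with positive parts. Its contravariant dual is a resolution of $S^yV$ with the same terms.

\begin{lemma}\label{key}
Let $\lambda,\mu\in\Lambda(n)$ and $\delta\in\{0,1\}^n$, and let $Y$ be a $G$-module with a good filtration. Suppose that
\[
\Ext^i_B(\K_\delta\otimes S(\lambda),\,\Gamma(\mu)\otimes Y)\ne0 .
\]
Then $i=|\lambda|+|\mu|-d-d'$ for some integers $d,d'\ge0$. If $Y=\K$, these can be chosen so that there is $\eta\in\Lambda(n,|\mu|)$ with
\begin{equation}\label{eta}
\eta_a\le d+\#\{j<a\mid\mu_j\ne0\},\qquad \eta_a\le d'+\delta_a+\#\{k>a\mid\lambda_k\ne0\}
\end{equation}
for all $1\le a\le n$.
\end{lemma}
\begin{proof}
Apply~\eqref{bar} to each factor of $X_e$ in~\eqref{kos1}. We find that $\Gamma(\mu)$ is built from objects
\[
(T\otimes E_e)[-(|\mu|-d)],
\]
where $T$ is a tensor product of $d$ exterior powers of $V$. In the same way, $S(\lambda)$ is built from objects $(T'\otimes F_f)[|\lambda|-d']$, where $T'$ is a tensor product of $d'$ exterior powers of $V$. So for some choice of these objects
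\[
\Ext^{\,i-(|\mu|-d)-(|\lambda|-d')}_B(\K_\delta\otimes T'\otimes F_f,\ T\otimes E_e\otimes Y)\ne0 .
\]
By Proposition~\ref{acyclic}, the degree of this group is zero. This proves the first claim.

If $Y=\K$, we have obtained a non-zero homomorphism $\K_\delta\otimes T'\otimes F_f\to T\otimes E_e$. Let $\eta$ be a weight of its image. Each exterior power contributes at most $1$ to $\eta_a$. The factor $\ext^{e_j}(V/V_j)$ can contribute only if $j<a$ and $\mu_j\ne0$. The factor $\ext^{f_k}V_{k-1}$ can contribute only if $k>a$ and $\lambda_k\ne0$. This gives~\eqref{eta}.
\end{proof}

\begin{theorem}\label{vanish}
Let $\lambda,\mu\in\Lambda(n)$, and let $Y$ be a $G$-module with a good filtration. Then
\[
\Ext^i_B(\K_\lambda,\K_\mu\otimes Y)=0\qquad\mbox{for } i>|\lambda|+|\mu|-\max(\#\supp\lambda,\#\supp\mu).
\]
\end{theorem}
\begin{proof}
By~\eqref{symmetry} we may assume that the maximum is $t=\#\supp\lambda$. Let $\delta\in\{0,1\}^n$ have the same support as $\lambda$, and put $m=|\lambda|+|\mu|-t$. Consider all $\alpha\in\Lambda(n,|\lambda|-t)$ and $\beta\in\Lambda(n,|\mu|)$. By Lemma~\ref{key},
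\[
\Ext^i_B(\K_\delta\otimes S(\alpha),\Gamma(\beta)\otimes Y)=0\qquad\mbox{for all } i>m .
\]
Use the long exact sequence of $\Gamma(\beta)\to\K_\beta$ and descending induction on $\beta$ in the dominance order. This shows that $\Gamma(\beta)$ can be replaced by $\K_\beta$ in this statement. Next use the long exact sequence of $\K_\alpha\to S(\alpha)$ and ascending induction on $\alpha$. This shows that $S(\alpha)$ can be replaced by $\K_\alpha$. Now take $\alpha=\lambda-\delta$ and $\beta=\mu$.
\end{proof}

\begin{corollary}\label{linebundles}
Let $\nu\in\Z^n$, and let $t=\max(\#\supp\nu^+,\#\supp\nu^-)$. Then
\[
H^i(B,\K_\nu)=0\quad\mbox{and}\quad H^i(G/B,\cL(\nu))=0\qquad\mbox{for } i>\sum_j|\nu_j|-t .
\]
\end{corollary}
\begin{proof}
Take $\lambda=\nu^-$ and $\mu=\nu^+$ in Theorem~\ref{vanish}. The first claim is the case $Y=\K$. For the second, recall that $H^i(G/B,\cL(\nu))\cong H^i(B,\K_\nu\otimes\K[G])$, and that $\K[G]$ is an increasing union of finite dimensional submodules with good filtrations \cite[I.4.10, II.4.20]{jantzen}.
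\end{proof}

\begin{remark}
Theorem~\ref{vanish} also shows that the $S(B^+,n,r)$-module $\K_\lambda$ has projective dimension at most $2r-\#\supp\lambda$. This bound and those of Corollary~\ref{linebundles} are attained, in every characteristic, for the weights $\nu_w$ of Lemma~\ref{transp}, with $\lambda=\nu_w^-$.
\end{remark}

\section{Upper bounds}\label{upper}

So far we have used only that $d,d'\ge0$ in Lemma~\ref{key}. The inequalities~\eqref{eta} force $d+d'$ to be large when $r$ is large.

\begin{theorem}\label{upperthm}
In every characteristic, $g(n,r)\le2r-c_n(r)$.
\end{theorem}
\begin{proof}
Put $g=g(n,r)$, and choose $\lambda,\mu\in\Lambda(n,r)$ with $\Ext^g_B(\K_\lambda,\K_\mu)\ne0$. By~\eqref{symmetry} we may assume that
\[
t:=\#\supp\lambda\ge\#\supp\mu .
\]
Let $\delta\in\{0,1\}^n$ have the same support as $\lambda$. Then $\K_\lambda$ is a submodule of $\K_\delta\otimes S(\lambda-\delta)$, and $\K_\mu$ is a quotient of $\Gamma(\mu)$. All these modules are polynomial of degree $r$, and $\Ext^{g+1}_B$ vanishes on such modules. Therefore
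\[
\Ext^g_B(\K_\delta\otimes S(\lambda-\delta),\Gamma(\mu))\ne0 .
\]
By Lemma~\ref{key} there are $d,d'\ge0$ and $\eta\in\Lambda(n,r)$ such that $g=2r-(t+d+d')$ and
\begin{equation}\label{eta2}
\eta_a\le d+\min(a-1,t),\qquad\eta_a\le d'+\min(n+1-a,t)\qquad(1\le a\le n).
\end{equation}
It remains to show that $t+d+d'\ge c_n(r)$.

Put $u=\min(d,d')$ and $v=|d-d'|$. For $j\ge1$, let $n_j$ be the number of $a$ with $\eta_a\ge u+j$. Then $r\le nu+\sum_{j\ge1}n_j$. Since one of $d$, $d'$ equals $u$, we see from~\eqref{eta2} that $n_j=0$ for $j>t$. Moreover, $\eta_a\ge u+j$ implies
\[
j+1-(d-u)\le a\le n+1-j+(d'-u).
\]
Hence $n_j\le\max(0,n+1+v-2j)$.

Let $v'=\min(v,t)$. For $j\le v'$ we use the trivial bound $n_j\le n$. If $v'<j\le t$, then $v'=v$, and we have $n_j\le\max(0,n+1-2(j-v'))$. With $t'=\min(t-v',\lfloor n/2\rfloor)$ it follows that
\[
r\le n(u+v')+\sum_{j=1}^{t'}(n+1-2j)=n(u+v')+t'(n-t').
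\]
By the definition~\eqref{cm},
\[
c_n(r)\le t'+2(u+v')\le t+v+2u=t+d+d'.\qedhere
\]
\end{proof}

For large $r$, one can also compare with Schur algebras.

\begin{proposition}\label{upperschur}
In every characteristic,
\[
g(n,r)\le\max\Bigl\{\,2s+\gldim S(n,r-s)\Bigm| 0\le s\le\min\bigl(r,\tbinom n2\bigr)\Bigr\}.
\]
\end{proposition}
\begin{proof}
Put $h(z)=\frac12\gldim S(n,z)$. By a theorem of Mazorchuk and Ovsienko~\cite{MO}, every $S(n,z)$-module has a coresolution of length at most $h(z)$ by modules with a good filtration. It also has a resolution of length at most $h(z)$ by modules with a Weyl filtration.

As in the previous proof, $\Ext^g_B(S(\lambda),\Gamma(\mu))\ne0$ for $g=g(n,r)$ and some $\lambda,\mu\in\Lambda(n,r)$. By~\eqref{kos1} and~\eqref{kos2}, there are $e$ and $f$ with $|e|,|f|\le\min(r,\binom n2)$ and
\[
\Ext_B^{\,g-|e|-|f|}(X'_f\otimes F_f,\,X_e\otimes E_e)\ne0 .
\]
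Coresolve $X_e$ and resolve $X'_f$ as above. The dual of a module with a Weyl filtration has a good filtration, so Proposition~\ref{acyclic} gives
\[
g\le\bigl(|e|+h(r-|e|)\bigr)+\bigl(|f|+h(r-|f|)\bigr).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{lower}

\begin{proposition}\label{lowerschur}
For $0\le s\le r$ we have $g(n,r)\ge\varphi(s)+\gldim S(n,r-s)$.
\end{proposition}
\begin{proof}
We first find $\lambda,\mu\in\Lambda(n,s)$ with $\Rind_B^G\K_{\mu-\lambda}\cong\K[-\varphi(s)]$. For $s=0$ this is clear. Suppose $0<s\le\lfloor n^2/4\rfloor$. Put $t=\tau(s)$ and $x=s-(t-1)(n-t+1)$, so that $1\le x\le n+1-2t$. Let $w$ be the product of the nested transpositions
\[
(1,n),\ (2,n-1),\ \dots,\ (t-1,n+2-t),\ (t,t+x).
\]
By Lemma~\ref{transp} we can take $\mu=\nu_w^+$ and $\lambda=\nu_w^-$. For larger $s$, take the weights found for $\lfloor n^2/4\rfloor$ and add the same multiple of $\varepsilon_1$ to both.

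Now put $h=\gldim S(n,r-s)$, and choose $S(n,r-s)$-modules $X$ and $X'$ with $\Ext^h_G(X',X)\ne0$. The $B$-modules $X'\otimes\K_\lambda$ and $X\otimes\K_\mu$ are polynomial of degree $r$. By Frobenius reciprocity and the tensor identity,
\[
\Ext_B^{\,h+\varphi(s)}(X'\otimes\K_\lambda,X\otimes\K_\mu)\cong\Ext^h_G(X',X)\ne0 .\qedhere
\]
\end{proof}

The next lemma is contained in~\cite{parker} when $q=n=p$, and in~\cite{totaro} when $n\ge qu$. Its proof follows the idea used in~\cite{MO}.

\begin{lemma}\label{blocks}
Suppose $p>0$, and let $q$ be a power of $p$ with $1<q\le n$. Then $\gldim S(n,qu)\ge2(q-1)u$ for all $u\ge0$.
\end{lemma}
\begin{proof}
Assume $u\ge1$ and put $h=(q-1)u$. The $u$-th tensor power of~\eqref{bar}, with $y=q$, is a coresolution of $(\Gamma^qV)^{\otimes u}$ of length $h$. Its term in degree $h$ is $Z=(\ext^qV)^{\otimes u}$. Its term $Z'$ in degree $h-1$ is a direct sum of modules
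\[
\ext^iV\otimes\ext^{q-i}V\otimes(\ext^qV)^{\otimes(u-1)},\qquad0<i<q .
\]
There is a resolution of $(S^qV)^{\otimes u}$ with the same terms. There are no higher extensions between tensor products of exterior powers of $V$, so these two complexes compute
\[
\Ext^{2h}_G\bigl((S^qV)^{\otimes u},(\Gamma^qV)^{\otimes u}\bigr).
\]
This group is the quotient of $\End_G(Z)$ by a subspace consisting of sums of maps which factor through $Z'$. So it is enough to show that the identity of $Z$ is not such a sum.

By restricting to the weights supported on $\{1,\dots,q\}$, we may assume that $n=q$. Then $Z=\det^{u}$, and $\ext^iV\otimes\ext^{q-i}V\cong\End_\K(\ext^iV)\otimes\det$. The spaces of $G$-homomorphisms between this module and $\det$, in the two directions, are therefore spanned by multiplication and comultiplication. The composite of these, as an endomorphism of $\det$, is $\binom qi=0$. Hence every endomorphism of $Z$ which factors through $Z'$ is zero.
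\end{proof}

\begin{corollary}\label{lowerq}
If $q$ is a power of $p>0$ with $1<q\le n$, then $g(n,r)\ge2r-c_q(r)$.
\end{corollary}
\begin{proof}
Choose $(t,u)$ attaining the minimum $c_q(r)$, and put $s=r-qu$. If $s<0$, then $u\ge1$ and $r-q(u-1)\le q-1\le n-1$. In that case the pair $(1,u-1)$ would give a smaller value. So $0\le s\le t(n-t)$, and $\varphi(s)\ge2s-t$. Proposition~\ref{lowerschur} and Lemma~\ref{blocks} give
\[
g(n,r)\ge2s-t+2(q-1)u=2r-(t+2u).\qedhere
\]
\end{proof}

\section{The case $p>n$}\label{largep}

For $\gamma\in\Z^n$ with $|\gamma|=0$, let $\hgt\gamma=\sum_a(n-a)\gamma_a$ be its height. The following estimate is essentially the upper bound of Andersen and Rian~\cite{AR}. We include its short proof.

\begin{lemma}\label{ARbound}
Suppose $p>n$, $|\nu|=0$ and $H^i(B,\K_\nu)\ne0$. Then there are $w\in\Sigma_n$ and $\gamma\in\Z^n$ with $\nu=\nu_w+p\gamma$ and $i\le\ell(w)+2\hgt\gamma$.
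\end{lemma}
\begin{proof}
Let $B_{(1)}$ be the Frobenius kernel of $B$, and $\mathfrak u$ the Lie algebra of the unipotent radical of $B$. By~\cite{AJ} (see also \cite[II.12]{jantzen}), the cohomology $H^*(B_{(1)},\K_\nu)$ is zero unless $\nu=\nu_w+p\gamma$ for some $w$ and $\gamma$. In that case it is concentrated in the degrees $\ell(w)+2b$, $b\ge0$, where it is the Frobenius twist of $S^b\mathfrak u^*\otimes\K_\gamma$.

The Lyndon-Hochschild-Serre spectral sequence gives $a,b\ge0$ with $i=\ell(w)+2b+a$ and $H^a(B,S^b\mathfrak u^*\otimes\K_\gamma)\ne0$. Now $H^a(B,\K_\eta)\ne0$ implies $a\le\hgt\eta$ \cite[II.4.10]{jantzen}, and the weights of $S^b\mathfrak u^*$ have height at most $-b$. Hence $a+b\le\hgt\gamma$, and so $a+2b\le2\hgt\gamma$.
\end{proof}

\begin{proposition}\label{largepthm}
If $p>n$, then $g(n,r)=\max\{\,2(n-1)m+\varphi(r-pm)\mid0\le m\le r/p\,\}$.
\end{proposition}
\begin{proof}
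By \cite[Theorem~5.8]{parker}, $\gldim S(n,pm)=2(n-1)m$. So Proposition~\ref{lowerschur} shows that $g(n,r)$ is at least the stated maximum.

Conversely, suppose that $H^i(B,\K_\nu)\ne0$, where $\nu=\mu-\lambda$ and $\lambda,\mu\in\Lambda(n,r)$. Take $w$ and $\gamma$ as in Lemma~\ref{ARbound}, and put
\[
m=|\gamma^+|,\qquad s=|\nu_w^+|,\qquad e=r-pm,\qquad y=(n-1)m-\hgt\gamma .
\]
As $|\gamma|=0$, we have
\[
y=\sum_{\gamma_a>0}(a-1)\gamma_a+\sum_{\gamma_a<0}(n-a)|\gamma_a|\ \ge\ \sum_{\gamma_a>0}(a-1)+\sum_{\gamma_a<0}(n-a).
\]
The $a$-th entry of $\nu_w$ lies between $1-a$ and $n-a$. Hence $\nu_a^+$ is at least $p\gamma_a+(\nu_w^+)_a-(a-1)$ if $\gamma_a>0$, and at least $(\nu_w^+)_a-(n-a)$ if $\gamma_a<0$. It equals $(\nu_w^+)_a$ if $\gamma_a=0$. Summing over $a$ we get $r\ge|\nu^+|\ge pm+s-y$, that is, $e\ge s-y$. Also, by Lemmas~\ref{perm} and~\ref{ARbound},
\[
i\le2(n-1)m+\varphi(s)-2y .
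\]

If $e\ge0$, then $\varphi(s)-2y\le\varphi(e)$ by~\eqref{phiprop}, and we are done. Suppose $e<0$, and write $r=pm_0+s_0$ with $0\le s_0<p$. Then $m>m_0$, and $\varphi(s)-2y\le2(s-y)\le2e$. Therefore
\[
i\le2(n-1)m_0+2s_0-2(m-m_0)(p-n+1)\le2(n-1)m_0+2(s_0+n-1-p).
\]
The last summand is at most $\min(2s_0-4,2n-4)$, which is less than $\varphi(s_0)$ by~\eqref{phiprop}. Thus $i\le2(n-1)m_0+\varphi(r-pm_0)$.
\end{proof}

\section{The global dimension}\label{final}

We now collect our results. The functions $\varphi$ and $c_m$ are defined in~\eqref{phi} and~\eqref{cm}.

\begin{theorem}\label{main}
Let $n\ge2$ and $r\ge1$, and let $g$ be the global dimension of $S(B^+,n,r)$ over an infinite field of characteristic $p$.
\begin{enumerate}
\item If $r<n$, then $g=2r-1$ for every $p$.
\item If $r\le3n^2/16$, then $g=2r-\min\{t\ge0\mid t(n-t)\ge r\}$ for every $p$.
\item If $n$ is a power of $p$, then $g=2r-c_n(r)$ for every $r$.
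\item If $p>n$, then $g=\max\{2(n-1)m+\varphi(r-pm)\mid0\le m\le r/p\}$ for every $r$. If $p=0$, then $g=\varphi(r)$.
\item In all cases $\varphi(r)\le g\le2r-c_n(r)$, and
\[
0\ \le\ g-\max_{0\le z\le r}\gldim S(n,z)\ \le\ n(n-1).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (5) follows from Theorem~\ref{upperthm} and Propositions~\ref{upperschur} and~\ref{lowerschur}.

\emph{(1)} Here $\varphi(r)=2r-1$ and $c_n(r)=1$, so the first two bounds in (5) agree.

\emph{(2)} By (5) it suffices to show that $c_n(r)\ge\tau(r)$. Put $t_0=\tau(r)-1$. We have $t_0\le n/2$ and $t_0(n-t_0)<r\le3n^2/16$, so $t_0<n/4$. Suppose that $t(n-t)+nu\ge r$, with $t,u\ge0$ and $t+2u\le t_0$. Then $n-2t-2u>n/2$, and
\[
(t+2u)(n-t-2u)=t(n-t)+2u(n-2t-2u)\ge t(n-t)+nu\ge r .
\]
This contradicts $t+2u<\tau(r)$.

\emph{(3)} Combine Theorem~\ref{upperthm} with Corollary~\ref{lowerq} for $q=n$.

\emph{(4)} The first claim is Proposition~\ref{largepthm}. If $p=0$, Bott's theorem shows that $H^i(B,\K_\nu)\ne0$ only when $\nu=\nu_w$ and $i=\ell(w)$ for some $w$. So $g\le\varphi(r)$ by Lemma~\ref{perm}, and (5) gives equality.
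\end{proof}

\begin{example}
For $n=4$ the theorem gives the following values of $g(4,r)$.
\[
\begin{array}{c|cccccccccc}
r&1&2&3&4&5&6&7&8&9&10\\ \hline
p=0&1&3&5&6&6&6&6&6&6&6\\
p=2&1&3&5&6&7&9&11&12&13&15\\
p=5&1&3&5&6&6&7&9&11&12&12
\end{array}
\]
\end{example}

\begin{remark}
In each of the cases (1)--(4), the proof shows that the bound of Proposition~\ref{lowerschur} is attained:
\[
\gldim S(B^+,n,r)=\max_{0\le s\le r}\bigl(\varphi(s)+\gldim S(n,r-s)\bigr).
\]
We expect this to hold in general, but we have not proved it. What remains open is the case where $0<p<n$, $n$ is not a power of $p$, $r\ge n$ and $r>3n^2/16$.
\end{remark}

\end{document}
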